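\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\Hb}{\overline{H}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Cyclic covers of a Jacobian Kummer surface and the Jones representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J27; Secondary 14J28, 14D07, 20F36}

\begin{document}

\begin{abstract}
One of the elliptic fibrations on the Kummer surface of the Jacobian of a
genus $2$ curve $C$ is the second member of an infinite tower of elliptic
surfaces $Y_n$, obtained by cyclic base change. We show that, as $C$ varies,
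the monodromy of this tower is the five-dimensional Jones representation. As
consequences we find the Mordell--Weil rank of every $Y_n$ for very general
$C$, give a formula for the rank valid for every $C$ when $n$ divides $12$,
and prove that for $n\ge 7$ the very general $Y_n$ is not dominated by a
product of curves.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. An elliptic curve over $\C(s)$ determines a tower of
elliptic surfaces, one for each field $\C(s^{1/n})$. Such towers are the
standard source of large Mordell--Weil ranks; Shioda's curve of rank $68$
arises in this way \cite{Sh1}.

A principally polarized abelian surface has a natural tower. Its first member
is the elliptic K3 surface given by the Shioda--Inose construction, and its
second member is the Kummer surface. For a product of two elliptic curves, all
the members are dominated by products of curves, and their sections are
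governed by homomorphisms between Jacobians.

In this paper we treat the other case, the Jacobian of a curve $C$ of genus
$2$. Here the second member $Y_2$ is fibration $13$ in Kumar's list of the
twenty-five elliptic fibrations on a generic Jacobian Kummer surface
\cite{Ku2}. The surfaces $Y_n$ are K3 for $n\le4$. Beyond that their geometric
genus is at least $2$, and the methods of K3 surfaces no longer apply.

Our main theorem identifies the cohomology of the whole tower. Up to
semisimplification, the part on which the deck group acts through a number $q$
has as its monodromy the Jones representation with parameter $q$. This is the
representation which Jones used to represent the mapping class group of genus
$2$. At $q=1$ one recovers the Shioda--Inose relation between $Y_1$ and the
primitive part of $H^2(J(C))$, so the tower is a one-parameter deformation of
that relation.

It follows that for very general $C$ the Mordell--Weil rank reaches $23$ at
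$n=12$ and never increases again. For $n$ dividing $12$ we obtain the rank for
every $C$; the answer involves the Picard number of $J(C)$ and a second K3
surface, attached to the triple cover of the line branched at the Weierstrass
points. For $n\ge7$ and very general $C$, we show that $Y_n$ is not dominated
by a product of curves. These results do not improve on the rank $68$, and
they leave open whether ranks over $\C(s)$ are bounded.

We turn to earlier work. The surface $Y_1$ is due to Kumar \cite{Ku1}; see
also Clingher and Doran \cite{CD}. Kumar and Kuwata \cite{KK} studied the K3
surfaces $Y_n$ with $n\le4$, and the ranks in those cases are theirs. For
products of elliptic curves see Kuwata \cite{Kw} and Shioda \cite{Sh2}, and
for arbitrary $n$ Berger \cite{Be} and Ulmer \cite{U}. The idea of finding
sections by checking which characters of the deck group occur among the
holomorphic $2$-forms goes back to Stiller \cite{St} and Fastenberg \cite{Fa}.
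The representation was introduced in \cite{J}, and Kasahara \cite{Ka} observed
that it deforms the action on the primitive part of $\wedge^2H^1(C)$. Lawrence
\cite{L} realized the same Hecke algebra representations in the homology of
configuration spaces, which we do not use. Our obstruction to domination by
curves is that of Deligne \cite{D1} and Schoen \cite{Sc}.

\section{Kummer surface}

\subsection{Formulas for the tower}

Let $U$ be the space of monic squarefree sextics $f(u)$. Its fundamental group
is the braid group $B_6$, with standard generators $\sigma_1,\dots,\sigma_5$.
For $f\in U$, let $C$ be the curve $v^2=f(u)$ and let $I_2,I_4,I_6,I_{10}$ be
the Igusa--Clebsch invariants of $f$, normalized as in \cite{Ku2}. Thus $I_d$
is homogeneous of degree $3d$ in the roots, and $I_{10}$ is the discriminant.
Consider the elliptic curve
\begin{equation}\label{E}
E_f:\quad y^2=x^3+a(s)x+b(s),\qquad
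a(s)=-s-\frac{I_4}{12},\qquad
b(s)=\frac{I_2}{24}\,s+\frac{I_2I_4-3I_6}{108}+\frac{I_{10}}{4s}.
\end{equation}
Let $Y_n$ be the relatively minimal elliptic surface obtained by putting
$s=w^n$.

The surface $Y_1$ has fibers of type $\mathrm{II}^*$ at $0$ and
$\mathrm{III}^*$ at $\infty$. It is the Shioda--Inose partner of $J(C)$
\cite{Ku1}, and so its Picard number is $16+\rho(J(C))$. Putting $s=4t^2$ and
scaling $x$ by $36$ and $y$ by $216$ turns \eqref{E} into the equation of
fibration $13$ of \cite{Ku2}. Hence, once the roots of $f$ are ordered, the
family $Y_2$ is generically isomorphic to the family of Kummer surfaces of the
$J(C)$.

The polynomial $s^2(4a^3+27b^2)$ has degree $5$ and nonzero constant term. So
\eqref{E} is minimal over $\C^*$, and has five singular fibers there, counted
with multiplicity. Let $U^\circ\subset U$ be the open set where they are
distinct; the proof of Lemma \ref{half} shows that it is nonempty. Let $r(f)$
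be the number of fiber components of $Y_1$ over $\C^*$ which miss the zero
section. It vanishes on $U^\circ$.

\subsection{Cohomology}

Let $N_n\subset H^2(Y_n,\Q)$ be the orthogonal complement of the zero section
and of the components of the fibers over $0$ and $\infty$. The deck group
splits this Hodge structure as
$$
N_n=\bigoplus_{m\mid n}P_m,
$$
where a generator acts on $P_m$ through primitive $m$-th roots of unity. Write
$h_m(f)$ for the dimension of the space of Hodge classes in $P_m$. The
Lefschetz $(1,1)$ theorem and the Shioda--Tate formula give
\begin{equation}\label{ST}
\rank E_f\big(\C(s^{1/n})\big)=\sum_{m\mid n}h_m(f)-n\,r(f).
\end{equation}

Now let $f\in U^\circ$. Let $\pi:Y^\circ\to\C^*$ be the restriction of $Y_1$,
and put $V=R^1\pi_*\C$. For $q=e^{-2\pi i\theta}\in\C^*$, let $L_q$ be the
local system on $\C^*$ spanned by the branches of $s^{-\theta}$; its monodromy
is $q$. With $j:\C^*\to\Proj^1$ the inclusion, define
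$$
H_q=H^1(\C^*,V\otimes L_q),\qquad \Hb_q=H^1\big(\Proj^1,j_*(V\otimes L_q)\big).
$$
These are local systems on $U^\circ$.

The stalks of $V$ have dimension $2$, except at five points where they have
dimension $1$. Away from these points $V$ is irreducible, because the
$j$-invariant is not constant. Therefore $V\otimes L_q$ has cohomology only in
degree $1$, and $\dim H_q=5$. The space $\Hb_q$ is contained in $H_q$, and the
quotient is the sum of the coinvariants of the local monodromies at $0$ and
$\infty$. On $V$, these monodromies have as eigenvalues the primitive sixth
and the primitive fourth roots of unity, respectively. So $\Hb_q=H_q$ unless
$q$ has order $4$ or $6$, in which case $\dim\Hb_q=4$.

The Leray spectral sequence gives
\begin{equation}\label{leray}
P_m\otimes\C=\bigoplus_{q\text{ of order }m}\Hb_q,
\qquad\text{and}\qquad
H_q=H^2(Y^\circ,\pi^*L_q)\quad\text{for }q\ne1.
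\end{equation}
Together with the next lemma, this shows that $P_m$ does not depend on $n$.

\begin{lemma}\label{extend}
The local systems $H_q$ extend to $U$. The variation of Hodge structure $P_m$
extends to $U$, and its fiber at any $f\in U$ is the Hodge structure $P_m$
defined above.
\end{lemma}

\begin{proof}
Let $B\subset U$ be a small ball around $f$. The Weierstrass model \eqref{E}
at $f$ has only rational double points over $\C^*$, and these are smoothed
over $B\cap U^\circ$. This gives a homomorphism from $\pi_1(B\cap U^\circ)$ to
the product $W$ of their Weyl groups. By Picard--Lefschetz theory, the
monodromy on $H^2(Y_2,\Z)$ is this homomorphism followed by a faithful action
of $W$.

The Kummer surfaces form a smooth family over all of $B$. So the monodromy on
$H^2(Y_2,\Z)$ is trivial, and hence so is the homomorphism to $W$. The map
from $B$ to the versal deformation space of each double point therefore lifts
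to the Weyl cover. By Brieskorn's theorem \cite{Br}, the double points have a
simultaneous resolution over $B$. We pull it back by $s=w^n$.

The fibers of $Y_n$ over $0$ and $\infty$ have constant Kodaira type on $U$,
so their singular points can also be resolved simultaneously. Thus the $Y_n$
form a smooth proper family over $B$, and the $Y^\circ$ form a topologically
trivial one. Both assertions now follow from \eqref{leray}.
\end{proof}

\begin{lemma}\label{forms}
Let $q$ be a root of unity. Then $\dim\Hb_q^{\,2,0}=1$ if
$q=e^{-2\pi i\theta}$ for some $\theta$ with $-1/6<\theta<1/4$, and
$\Hb_q^{\,2,0}=0$ otherwise.
\end{lemma}

\begin{proof}
Since \eqref{E} is minimal over $\C^*$, a holomorphic $2$-form on $Y_n$ which
is an eigenvector of the deck group is a constant multiple of
$$
s^\theta\,\frac{ds}{s}\wedge\frac{dx}{y},\qquad \theta\in\tfrac1n\Z .
$$
Such a form is holomorphic on $Y_n$ exactly when it is square integrable. The
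area of a fiber with respect to $dx/y$ is comparable to $|s|^{1/3}$ near $0$,
and to $|s|^{-1/2}$ near $\infty$. The conditions are therefore
$2\theta+1/3>0$ and $2\theta-1/2<0$.
\end{proof}

\section{Monodromy of the tower}

\subsection{The Jones representation}\label{jones}

We collect the facts that we need. The Hecke algebra with parameter $q$ is the
quotient of $\C[B_6]$ by the relations $(\sigma_i-1)(\sigma_i-q)=0$. The
parameter in \cite{J} is $-q$.

For transcendental $q$ this algebra is semisimple. Its irreducible modules
have the same dimensions as those of $S_6$, namely $1$, $5$, $9$, $10$ and
$16$. Four of them have dimension $5$, and on these the eigenvalue $1$ of
$\sigma_1$ has multiplicity $4$, $3$, $2$ and $1$, respectively. The one with
multiplicity $3$ is defined over $\Z[q,q^{-1}]$, and we write $J_q$ for its
specialization at any $q\in\C^*$. This is the {\bf Jones representation}.
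After a twist by a character, it factors through the mapping class group of
the sphere with six points, and so gives a representation of the mapping class
group of genus $2$ \cite{J}.

It is also the standard module of the Temperley--Lieb algebra spanned by the
five planar matchings of six points. The loop value $\delta$ satisfies
$\delta^2=2-q-q^{-1}$, and the Gram determinant is
$\delta^5(\delta^2-1)^4(\delta^2-2)$. The structure of standard modules
\cite{RS} gives the following.
\begin{enumerate}
\item If $q\ne1$ does not have order $4$ or $6$, then $J_q$ is irreducible.
\item If $q$ has order $4$ or $6$, then $J_q$ has two composition factors, of
dimensions $4$ and $1$.
\item If $q$ has order $6$, then $\sigma_1$ has eigenvalues $1,1,1,q$ on the
factor of dimension $4$.
\end{enumerate}

\subsection{Half twists and the full twist}

By Lemma \ref{extend}, the group $B_6$ acts on $H_q$. The main point is that
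when $C$ acquires a node, the five singular fibers separate into two groups.

\begin{lemma}\label{half}
For $q\ne1$, the element $\sigma_1$ acts on $H_q$ diagonalizably, with
eigenvalues $1,1,1,q,q$.
\end{lemma}

\begin{proof}
Take a small disc meeting the hypersurface $I_{10}=0$ transversally at a
general point, with coordinate $\epsilon=I_{10}$. A loop around $\epsilon=0$
is conjugate to $\sigma_1$. The four invariants form a homogeneous system of
parameters for the invariant ring of binary sextics, so the values of
$I_2,I_4,I_6$ at $\epsilon=0$ are general. Write \eqref{E} as
$$
y^2=x^3+(a_0-s)x+b_0+b_1s+\frac{\epsilon}{4s}.
$$
Here $a_0,b_0,b_1$ are holomorphic in $\epsilon$ and take general values at
$\epsilon=0$.

Fix a small $c>0$, and let $|\epsilon|$ be much smaller than $c^2$. We cut
$\C^*$ into three regions.

On the outer region $|s|\ge c$, the equation tends to
$y^2=x^3+(a_0-s)x+b_0+b_1s$, which has three nodal fibers there. So the
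restriction of $V$ to this region is topologically constant as $\epsilon$
ranges over the whole disc, including $0$.

On the inner region $0<|s|\le|\epsilon|/c$ we use the coordinate
$s'=s/\epsilon$. The equation tends to $y^2=x^3+a_0x+b_0+1/(4s')$, which has
two nodal fibers. In this coordinate $V$ is again topologically constant over
the whole disc.

On the annulus between them, the coefficients stay within $O(c)$ of those of
the smooth curve $y^2=x^3+a_0x+b_0$. So $V$ is a constant sheaf there. As
$q\ne1$, the sheaf $V\otimes L_q$ has no cohomology on the annulus.

The Mayer--Vietoris sequence now gives a decomposition
$H_q=H_{\mathrm{out}}\oplus H_{\mathrm{in}}$, preserved by the monodromy in
$\epsilon$. Counting Euler characteristics shows that the summands have
dimensions $3$ and $2$.

The monodromy on $H_{\mathrm{out}}$ is trivial. On the inner region we have
$s^{-\theta}=\epsilon^{-\theta}s'^{-\theta}$. Hence $H_{\mathrm{in}}$ is the
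tensor product of a constant local system with the one spanned by
$\epsilon^{-\theta}$, and its monodromy is the scalar $q$.
\end{proof}

\begin{lemma}\label{full}
The full twist $(\sigma_1\cdots\sigma_5)^6$ acts on $H_q$ as the scalar
$q^{12}$.
\end{lemma}

\begin{proof}
The full twist multiplies all the roots of $f$ by $e^{i\phi}$, for
$0\le\phi\le2\pi$. This multiplies $I_d$ by $\lambda^d$, where
$\lambda=e^{3i\phi}$. The substitution
$(x,y,s)\mapsto(\lambda^2x,\lambda^3y,\lambda^4s)$ trivializes the family
\eqref{E} along the loop, and is the identity at both ends. In the process $s$
turns twelve times around the origin, so $L_q$ contributes the factor
$q^{12}$.
\end{proof}

\subsection{Results}

These two computations determine the monodromy.

\begin{theorem}\label{main}
For every $q\in\C^*$, the representations $H_q$ and $J_q$ of $B_6$ have the
same semisimplification. If $q\ne1$ does not have order $4$ or $6$, they are
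isomorphic. If $q$ has order $4$ or $6$, then $\Hb_q$ is the four-dimensional
composition factor of $J_q$. In particular, $\Hb_q$ is irreducible for all
$q\ne1$.
\end{theorem}

\begin{proof}
First let $q$ be transcendental. The $\sigma_i$ are conjugate to each other,
so by Lemma \ref{half} the space $H_q$ is a module over the Hecke algebra.
Having dimension $5$, it is either irreducible or a sum of characters. In the
second case the trivial character would occur, since $1$ is an eigenvalue of
$\sigma_1$. This contradicts Lemma \ref{full}. So $H_q$ is irreducible, and
the multiplicities in Lemma \ref{half} show that it is $J_q$.

Next, replace $L_q$ by the universal local system of rank one over
$R=\C[q,q^{-1}]$. The cohomology of its tensor product with $V$ is computed by
a finite complex of finite free $R$-modules. Every specialization of this
complex has cohomology only in degree $1$. Hence its $H^1$ is free of rank $5$
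and commutes with specialization.

The trace of a given braid on $H_q$ is therefore a Laurent polynomial in $q$,
as is its trace on $J_q$. The two agree for transcendental $q$, and so for all
$q$. This proves the first assertion, and the others follow from Section
\ref{jones}.
\end{proof}

We list the consequences for the Hodge structures $P_m$ in the following
table. The first three columns come from \eqref{leray} and Lemma \ref{forms}.
$$
\begin{array}{cccl}
m & \dim P_m & h^{2,0}(P_m) & h_m(f)\\
\hline\hline
1 & 5 & 1 & \rho(J(C))-1\\
2 & 5 & 0 & 5\\
3 & 10 & 0 & 10\\
4 & 8 & 0 & 8\\
5 & 20 & 1 & 0\text{ for very general }f,\text{ at least }4\text{ on a dense set}\\
6 & 8 & 1 & \text{the rank of }\eta^2=\xi^3+f(u)^2\text{ over }\C(u)\\
\ge7 & 5\varphi(m) & \ge2 & 0\text{ for very general }f
\end{array}
$$

Let $[d\mid n]$ be $1$ if $d$ divides $n$, and $0$ otherwise.

\begin{theorem}\label{ranks}
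\begin{enumerate}
\item For very general $f$ and every $n\ge1$,
$$
\rank E_f\big(\C(s^{1/n})\big)=5\,[2\mid n]+10\,[3\mid n]+8\,[4\mid n].
$$
In particular, $E_f$ has rank $23$ over the union of the fields $\C(s^{1/n})$.
\item Let $f\in U$ be arbitrary, and let $k(f)$ be the rank of
$\eta^2=\xi^3+f(u)^2$ over $\C(u)$. If $n$ divides $12$, then
$$
\rank E_f\big(\C(s^{1/n})\big)=\rho(J(C))-1+5\,[2\mid n]+10\,[3\mid n]
+8\,[4\mid n]+k(f)\,[6\mid n]-n\,r(f).
$$
\item For very general $f$ and $n\ge7$, there is no dominant rational map from
a product of two curves to $Y_n$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) follow from \eqref{ST} and the table, once we know that
$h_6(f)=0$ for very general $f$. The remaining sections establish the last
column of the table, this vanishing, and part (3). One step is common to all
orders from $5$ on.

\begin{lemma}\label{vanish}
If $f$ is very general, then $h_m(f)=0$ for all $m\ge5$.
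\end{lemma}

\begin{proof}
The Hodge classes in $P_m$ at a very general point span a local subsystem
which is stable under the deck group. It is a vector space over the $m$-th
cyclotomic field. So if it is nonzero, its complexification meets $\Hb_q$ for
every $q$ of order $m$. By Theorem \ref{main} it then contains $\Hb_q$. For
$\theta=1/m$ this contradicts Lemma \ref{forms}. There are only countably many
$m$, so a very general $f$ works for all of them at once.
\end{proof}

\section{Orders 1, 2, 3 and 4}

The zero section and the fibers of $Y_1$ over $0$ and $\infty$ span a lattice
of rank $2+8+7=17$. Hence $h_1(f)=\rho(Y_1)-17=\rho(J(C))-1$. This is zero for
very general $f$.

For $m=2,3,4$, no fraction with exact denominator $m$ lies strictly between
$-1/6$ and $1/4$. By Lemma \ref{forms}, all of $P_m$ is of type $(1,1)$, and
$h_m(f)=\dim P_m$ for every $f$. The very general ranks of $Y_2$, $Y_3$ and
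$Y_4$ are thus $5$, $10$ and $13$. The first agrees with the Mordell--Weil
lattice $A_5^*[2]$ of fibration $13$ in \cite{Ku2}.

\section{Order 5}

The only fraction allowed by Lemma \ref{forms} is $\theta=1/5$. So a class in
$P_5$ is a Hodge class exactly when it pairs to zero with one holomorphic form
$\omega(f)\in H_q$, where $q=e^{-2\pi i/5}$.

Since $H_q$ is irreducible, the line spanned by $\omega(f)$ is not constant on
any open subset of $U$. Inside a given open set, choose a disc on which this
line is not constant. Choose $v\in H_{\bar q}$ which is orthogonal to $\omega$
at the center of the disc but not identically. The holomorphic function
$\langle\omega(f),v\rangle$ then has an isolated zero on the disc, and it
still has a zero after a small change of $v$.

The projection of $P_5$ to $H_{\bar q}$ is dense, so we may take $v$ to be the
projection of a nonzero rational class. Hence $h_5(f)\ne0$ on a dense subset
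of $U$. The Hodge classes form a vector space over the fifth cyclotomic field,
so $h_5(f)\ge4$ there.

\section{Order 6}

Let $D$ be the genus $4$ curve $z^3=f(u)$, with $\mu_3$ acting on $z$. The
space $H^1(D,\C)$ is the sum of two eigenspaces $W_1$ and $W_2$ of dimension
$4$. Here $W_1^{1,0}$ is spanned by $du/z$, and $W_2^{1,0}$ by the forms
$u^i\,du/z^2$ with $0\le i\le2$.

Both eigenspaces are irreducible representations of $B_6$ on which the
$\sigma_i$ act as complex reflections. The nontrivial eigenvalues in the two
cases are the two primitive sixth roots of unity \cite{M}. An irreducible
representation of $B_6$ by reflections is determined by that eigenvalue, being
a composition factor of the corresponding Burau representation \cite{Fo}. By
Theorem \ref{main} and Section \ref{jones}, the local system $\Hb_q$ with
$\theta=1/6$ is therefore isomorphic to $W_1$ or $W_2$.

An irreducible local system on $U$ carries at most one polarizable complex
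variation of Hodge structure, up to a shift of bidegrees
\cite[Proposition 1.13]{D2}. By Lemma \ref{forms}, the Hodge numbers of
$\Hb_q$ are $h^{2,0}=1$, $h^{1,1}=3$ and $h^{0,2}=0$. So we must have
$\Hb_q\cong W_1$, with type $(2,0)$ going to $(1,0)$ and type $(1,1)$ going to
$(0,1)$.

The local systems $P_6$ and $H^1(D,\Q)$ are forms of $\Hb_q$ and $W_1$ over
$\Q(\sqrt{-3})$. Representations which become isomorphic over $\C$ are already
isomorphic. So we may choose our isomorphism to carry $P_6$ onto $H^1(D,\Q)$.

A class in $P_6$ is a Hodge class exactly when its component in $\Hb_q$ has
type $(1,1)$. Thus $h_6(f)$ is the dimension of the space $W'$ of classes in
$H^1(D,\Q)$ whose component in $W_1$ has type $(0,1)$.

Let $E_0$ be the curve $\eta_0^2=\xi_0^3+1$, with $\mu_3$ acting on $\xi_0$.
The forms $d\xi_0/\eta_0$ and $du/z^2$ transform by the same character. So
$W'$ is the sum of the images of all equivariant morphisms of Hodge structures
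$H^1(E_0,\Q)\to H^1(D,\Q)$, and
$$
\dim W'=\rank\Hom_{\mu_3}(J(D),E_0).
$$
The substitution $(\xi_0,\eta_0)=(\xi/z^2,\eta/z^3)$ identifies equivariant
maps $D\to E_0$ with points of $\eta^2=\xi^3+f(u)^2$ over $\C(u)$. Hence
$h_6(f)=k(f)$ for every $f\in U$. By Lemma \ref{vanish} this is zero for very
general $f$, which completes the proof of parts (1) and (2) of Theorem
\ref{ranks}.

\section{Orders 7 and higher}

It remains to prove part (3). Let $n\ge7$ and $q=e^{-2\pi i/n}$. Both $1/n$
and $-1/n$ are allowed by Lemma \ref{forms}, so $H_q$ has Hodge numbers
$1,3,1$.

Let $f$ be very general, and let $M$ be the Mumford--Tate group of $P_n$. It
commutes with the deck group, and so preserves $H_q$. It is normalized by the
monodromy. After parallel transport, it also contains the Mumford--Tate groups
of all nearby fibers. Let $G\subset\GL(H_q)$ be the image of the derived group
of $M_\C$. We claim that $G=\SL(H_q)$.

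If $G$ were trivial, $M$ would act on $H_q$ through a torus. The Hodge
subspaces at all nearby points would be sums of weight spaces for this torus,
and so would be locally constant. They would then be local subsystems of $H_q$,
contrary to Theorem \ref{main}.

So $G$ is a nontrivial connected semisimple group, normalized by an
irreducible group. By Clifford's theorem, $H_q$ is a sum of irreducible
$G$-modules of equal dimension. Since $5$ is prime, $G$ is irreducible. It is
therefore $\SL_5$, $\mathrm{SO}_5$, or $\mathrm{PGL}_2$ acting on binary
quartics.

In the last two cases $G$ preserves a nondegenerate quadratic form, unique up
to scale. Then $\sigma_1$ multiplies this form by a scalar $c$, and its
eigenvalues $1,1,1,q,q$ are permuted by $\lambda\mapsto c/\lambda$. Comparing
multiplicities gives $c=1$ and $q^2=1$, which is false. This proves the claim.

In particular, the Lie algebra of $G$ contains a nonzero map
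$H_q^{0,2}\to H_q^{2,0}$. So the Hodge structure on the Lie algebra of $M$ has
a nonzero component of type $(2,-2)$.

Suppose that a product of curves $C_1\times C_2$ dominates $Y_n$. By Lemma
\ref{vanish}, $P_n$ contains no nonzero Hodge class. Resolving the map and
pulling back therefore embeds $P_n$ in $H^1(C_1,\Q)\otimes H^1(C_2,\Q)$. Then
$M$ is a quotient of the Mumford--Tate group of $J(C_1)\times J(C_2)$. The Lie
algebra of that group has only the types $(1,-1)$, $(0,0)$ and $(-1,1)$. This
contradiction finishes the proof of Theorem \ref{ranks}.

\begin{thebibliography}{Ku2}

\bibitem[Be]{Be} L. Berger, \emph{Towers of surfaces dominated by products of
curves and elliptic curves of large rank over function fields}, J. Number
Theory 128 (2008).

\bibitem[Br]{Br} E. Brieskorn, \emph{Singular elements of semi-simple algebraic
groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970),
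vol.~2.

\bibitem[CD]{CD} A. Clingher and C. Doran, \emph{Lattice polarized K3 surfaces
and Siegel modular forms}, Adv. Math. 231 (2012).

\bibitem[D1]{D1} P. Deligne, \emph{La conjecture de Weil pour les surfaces K3},
Invent. Math. 15 (1972).

\bibitem[D2]{D2} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la
monodromie}, in Discrete groups in geometry and analysis, Progr. Math. 67,
Birkh\"auser, 1987.

\bibitem[Fa]{Fa} L. Fastenberg, \emph{Mordell--Weil groups in procyclic
extensions of a function field}, Duke Math. J. 89 (1997).

\bibitem[Fo]{Fo} E. Formanek, \emph{Braid group representations of low degree},
Proc. London Math. Soc. (3) 73 (1996).

\bibitem[J]{J} V. F. R. Jones, \emph{Hecke algebra representations of braid
groups and link polynomials}, Ann. of Math. 126 (1987).

\bibitem[Ka]{Ka} Y. Kasahara, \emph{An expansion of the Jones representation of
genus 2 and the Torelli group}, Algebr. Geom. Topol. 1 (2001).

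\bibitem[Ku1]{Ku1} A. Kumar, \emph{K3 surfaces associated with curves of genus
two}, Int. Math. Res. Not. (2008).

\bibitem[Ku2]{Ku2} A. Kumar, \emph{Elliptic fibrations on a generic Jacobian
Kummer surface}, J. Algebraic Geom. 23 (2014).

\bibitem[KK]{KK} A. Kumar and M. Kuwata, \emph{Inose's construction and elliptic
K3 surfaces with Mordell--Weil rank 15 revisited}, Contemp. Math. 703 (2018).

\bibitem[Kw]{Kw} M. Kuwata, \emph{Elliptic K3 surfaces with given Mordell--Weil
rank}, Comment. Math. Univ. St. Pauli 49 (2000).

\bibitem[L]{L} R. Lawrence, \emph{Homological representations of the Hecke
algebra}, Comm. Math. Phys. 135 (1990).

\bibitem[M]{M} C. McMullen, \emph{Braid groups and Hodge theory}, Math. Ann. 355
(2013).

\bibitem[RS]{RS} D. Ridout and Y. Saint-Aubin, \emph{Standard modules, induction
and the structure of the Temperley--Lieb algebra}, Adv. Theor. Math. Phys. 18
(2014).

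\bibitem[Sc]{Sc} C. Schoen, \emph{Varieties dominated by product varieties},
Internat. J. Math. 7 (1996).

\bibitem[Sh1]{Sh1} T. Shioda, \emph{Some remarks on elliptic curves over
function fields}, Ast\'erisque 209 (1992).

\bibitem[Sh2]{Sh2} T. Shioda, \emph{A note on K3 surfaces and sphere packings},
Proc. Japan Acad. Ser. A 76 (2000).

\bibitem[St]{St} P. Stiller, \emph{The Picard numbers of elliptic surfaces with
many symmetries}, Pacific J. Math. 128 (1987).

\bibitem[U]{U} D. Ulmer, \emph{On Mordell--Weil groups of Jacobians over
function fields}, J. Inst. Math. Jussieu 12 (2013).

\end{thebibliography}

\end{document}
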